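# A sharp bound on heat and power fluctuations in actively cooled resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady state fluctuations of the injected power and of the absorbed heat in a resonator under an arbitrary stable linear feedback, allowing for delay, additional modes and Gaussian detector noise. Both large deviation functions are obtained exactly, together with the onset of their linear tails. We prove that, in a cooled resonator, the probability of a reversed energy flow cannot decay at a rate larger than the mean flow divided by $k_BT_{\rm eff}$, where $T_{\rm eff}$ is the effective temperature. The limit is reached if and only if the loop is noiseless and the total resistance is independent of frequency. The same condition is necessary and sufficient for Farago's law, which was used to analyze the gravitational wave detector AURIGA.

---

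A feedback force that opposes the velocity of a resonator can bring its thermal motion far below the level set by the bath. This technique, known as cold damping, serves devices that range from levitated nanoparticles to ton-scale gravitational wave antennas. It produces a nonequilibrium steady state (NESS) in which energy flows, on average, from the bath to the controller. Bonaldi *et al.* [1] measured the fluctuations of this flow in AURIGA and found agreement with a Langevin model in which the loop acts as a viscous force. A real loop, however, has a delay, a finite bandwidth and noise of its own. In this work we determine the fluctuation laws that hold when all of these are retained.

For viscous damping, Farago [2] found the large deviation function of the injected power, with a singularity at one third of the mean. Its validity in a harmonic potential was established in Ref. [3] by means of a general theory of Gauss–Markov chains [4], and viscous feedback was studied further in Refs. [5,6]. For a delayed force, Rosinberg, Tarjus and Munakata [6] wrote the long-time generating function as a frequency integral, but could not determine in general the singularities that limit its domain. They later obtained these from matrix Riccati equations [7] (see also Ref. [8]). That method needs a finite Markovian embedding, and reaches a sharp delay only as the dimension diverges.

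Here we treat the loop directly, and show that: a) the large deviation functions of power and heat, singularities included, follow from one scalar spectral factorization; b) they obey a parabolic bound that depends on the loop only through $T_{\rm eff}$, and that comes from an inequality valid at every observation time; c) the bound is touched away from the mean, and Farago's law holds, only for noiseless loops with constant resistance. To our knowledge, b) and c) are new even for Markovian loops. The familiar parabolic bounds on currents [9] are of a different kind, since they involve the entropy production of jump or overdamped processes.

A mode of AURIGA is described in Ref. [1] as a series RLC circuit driven by the thermal voltage $V_T=\sqrt{2k_BT_0R}\,\dot B$, where $B$ is a Brownian motion and $T_0$ the bath temperature:

$$
(L-L_{in})\dot I+RI+\frac qC=V_T-L_{in}\dot I_s,\qquad I_s(t)=I(t)+GI_s(t-t_d). \tag{1}
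$$

Here $I=\dot q$, $L_{in}$ is the input inductance of the amplifier, $G\ll1$ is the gain, and $t_d=\pi/(2\omega_r)$ with $\omega_r=1/\sqrt{LC}$. With the convention $\hat\varphi(\omega)=\int\varphi(t)e^{-i\omega t}dt$, the closed-loop impedance is

$$
Z(\omega)=R+i\omega L+\frac1{i\omega C}+\frac{i\omega L_{in}Ge^{-i\omega t_d}}{1-Ge^{-i\omega t_d}}. \tag{2}
$$

The quasi-harmonic approximation of Ref. [1] replaces the last term by the constant $R_d=G\omega_rL_{in}$.

We make no such replacement, and allow any stable impedance. The reduced current $X=\sqrt{2R/(k_BT_0)}\,I$ in the NESS is

$$
X(t)=\int_{-\infty}^t r(t-s)\,dB(s)+N(t),\qquad \hat r=\frac{2R}{Z}. \tag{3}
$$

We assume that the causal response $r$ is square integrable, that $\hat r$ is bounded, and that the limit $r(0^+)=2R/L>0$ exists. In a general circuit this limit defines $L$. The term $N$ collects the effects of detector noise and of any other bath. It is a centered stationary Gaussian process, independent of $B$, with bounded and integrable spectrum $S_N$.

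The spectrum of $X$ is $S=|\hat r|^2+S_N$. We define $k_BT_{\rm eff}=L\langle I^2\rangle$ and

$$
\gamma_0=\frac RL,\qquad \gamma=\gamma_0\frac{T_0}{T_{\rm eff}},\qquad \sigma^2=\langle X^2\rangle=\frac{2\gamma_0^2}{\gamma}. \tag{4}
$$

For viscous damping $\gamma=(R+R_d)/L$, as in Ref. [1].

The power injected by the thermal force and the heat absorbed from the bath, averaged over a time $\tau$, are

$$
P_\tau=\frac1\tau\int_0^\tau I\circ V_T\,dt,\qquad Q_\tau=P_\tau-\frac R\tau\int_0^\tau I^2dt. \tag{5}
$$

We treat them together, setting $\alpha=0$ for the power and $\alpha=1$ for the heat. For the heat we assume cooling, $T_{\rm eff}<T_0$. Let $\epsilon_\tau$ be either quantity in units of $k_BT_0\gamma_0$. The Stratonovich integral $\int X\circ dB$ exceeds the Itô integral by $r(0^+)\tau/2=\gamma_0\tau$, so that

$$
A_\tau\equiv\gamma_0\tau(\epsilon_\tau-1)=\int_0^\tau X\,dB-\frac\alpha2\int_0^\tau X^2dt. \tag{6}
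$$

The mean of $\epsilon_\tau$ is $\bar\epsilon=1-\alpha T_{\rm eff}/T_0$. We write $\Phi_\tau(\lambda)=\ln\langle e^{\lambda A_\tau}\rangle$, and $\mathrm{Prob}(\epsilon_\tau\approx\epsilon)\asymp e^{-\tau J_\alpha(\epsilon)}$ for the large deviation principle. Farago's law reads

$$
J_0(\epsilon)=\begin{cases}\gamma(1-2\epsilon),&\epsilon\le1/3,\\[2pt] \gamma(1-\epsilon)^2/(4\epsilon),&\epsilon\ge1/3.\end{cases} \tag{7}
$$

To state what replaces it, set $c=\lambda(\lambda-\alpha)$ and

$$
w=|1-\lambda\hat r|^2-cS,\qquad \Lambda(\lambda)=-\frac1{4\pi}\int\left[\ln w+2\lambda\,\mathrm{Re}\,\hat r\right]d\omega. \tag{8}
$$

Such frequency integrals are known [6,10]. The issue is the range of $\lambda$ in which they apply.

When $w$ is bounded away from zero, let $\ell$ be the positive-time part of the function whose transform is $\ln w$. Then $\psi=e^{\hat\ell}$ satisfies $|\psi|^2=w$, and $\psi^{\pm1}$ are bounded and analytic in the lower half plane. On $L^2(0,\infty)$, let $\mathsf T[F]$ be the operator that multiplies the transform by $F(\omega)$ and keeps the positive-time part. Let $\mathsf H$ be the Hankel operator with kernel $r(t+s)$.

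Our first result is that the conditions

$$
\operatorname*{ess\,inf}_\omega w>0,\qquad |\lambda|\,\big\|\mathsf T[1/\psi^*]\,\mathsf H\big\|<1 \tag{9}
$$

define a bounded interval $(\lambda_-,\lambda_+)$ containing zero, and that the large deviation principle holds with

$$
J_\alpha(\epsilon)=\sup_{\lambda_-<\lambda<\lambda_+}\left[\lambda\gamma_0(\epsilon-1)-\Lambda(\lambda)\right]. \tag{10}
$$

Our second and main result is that, for every loop and every $\tau>0$,

$$
\Phi_\tau(\lambda)\ge\frac{\tau\sigma^2}{8}(\lambda-\alpha)^2\qquad\text{if }|\lambda|\ge\alpha. \tag{11}
$$

This implies

$$
J_\alpha(\epsilon)\le\gamma(1-\epsilon)(\bar\epsilon-\epsilon), \tag{12}
$$

for all $\epsilon$ in the case of the power, and for $\epsilon\le\bar\epsilon$ in the case of the heat. At $\epsilon=0$ it gives

$$
\lim_{\tau\to\infty}\frac{-\ln\mathrm{Prob}(P_\tau<0)}{\tau}\le\frac{\langle P_\tau\rangle}{k_BT_{\rm eff}},\qquad
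\lim_{\tau\to\infty}\frac{-\ln\mathrm{Prob}(Q_\tau<0)}{\tau}\le\frac{\langle Q_\tau\rangle}{k_BT_{\rm eff}}. \tag{13}
$$

Our third result is that Eq. (12) is an equality at a point $\epsilon\ne\bar\epsilon$ of its range if and only if

$$
\epsilon=0,\qquad N=0,\qquad \mathrm{Re}\,Z(\omega)\text{ is constant}. \tag{14}
$$

Moreover, Eq. (7) holds if and only if the last two conditions do.

We begin the derivation with an exact expression for $\Phi_\tau$, taking $\lambda\neq0$. Let $\mathsf V=\mathsf T[\hat r]$ and $\mathsf D=1-\lambda\mathsf V$. Splitting the integral in Eq. (3) at $s=0$ gives the standard identity $\mathsf T[|\hat r|^2]=\mathsf V\mathsf V^\dagger+\mathsf H^2$ [11]. Hence

$$
\mathsf M\equiv\mathsf D\mathsf D^\dagger-c\,\mathsf T[S]=\mathsf T[w]-\lambda^2\mathsf H^2. \tag{15}
$$

A subscript $\tau$ on an operator denotes its compression to $[0,\tau]$. By causality $\mathsf M_\tau=\mathsf D_\tau\mathsf D_\tau^\dagger-c\,\mathsf T[S]_\tau$, and $\mathsf D_\tau$ is invertible because $\mathsf V_\tau$ is a Volterra operator.

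We reweight the paths by the Girsanov factor $\exp(\lambda\int_0^\tau X\,dB-\frac{\lambda^2}2\int_0^\tau X^2dt)$, which has unit mean because $X$ is Gaussian with bounded variance [12]. In the new measure, $B(t)-B(0)-\lambda\int_0^tX\,ds$ is a Brownian motion independent of $N$ and of the noise at negative times. Thus $\mathsf D_\tau X$ has the law that $X$ had originally, and $X$ is Gaussian with covariance

$$
\Sigma=\mathsf D_\tau^{-1}\,\mathsf T[S]_\tau\,(\mathsf D_\tau^\dagger)^{-1}.
$$

The kernel $\Sigma(t,s)$ is continuous and does not depend on $\tau$. What remains of $e^{\lambda A_\tau}$ is $\exp(\frac c2\int_0^\tau X^2dt)$. Therefore $\Phi_\tau=-\frac12\ln\det(1-c\Sigma)$ if $\mathsf M_\tau$ is positive definite, and $\Phi_\tau=\infty$ otherwise. In the first case $\Phi$ is also finite at all shorter times.

The logarithmic derivative of a Fredholm determinant with respect to the end of its interval is minus the resolvent kernel at that end [13]. With $\Sigma_*=\Sigma(\cdot,\tau)$, this gives

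$$
\begin{aligned}
2\partial_\tau\Phi_\tau&=c\,\Sigma(\tau,\tau)+c^2\big(\Sigma_*,(1-c\Sigma)^{-1}\Sigma_*\big)\\
&=\max_z\Big\{c\,\mathrm{Var}\Big[X(\tau)+\int_0^\tau z(s)X(\tau-s)\,ds\Big]-\|z\|^2\Big\},
\end{aligned}
$$

where the variance refers to the new measure. A related filtering approach to Gaussian Laplace transforms is used in Ref. [14].

Put $y=-\lambda r$, $\mathsf Y=-\lambda\mathsf V_\tau$, $\theta=1-\alpha/\lambda$ and $\mu=\theta-1$. Define

$$
\|\varphi\|_S^2=\lambda^2\int S\,|\hat\varphi|^2\,\frac{d\omega}{2\pi},
$$

where $\varphi$ may contain a Dirac term, so that $\|\delta\|_S^2=\lambda^2\sigma^2$. Functions on $[0,\tau]$ are extended by zero. Every $z$ can be written uniquely as $f+\xi$, with $f\in L^2(0,\tau)$ and $\xi=y+\mathsf Yf$ on $[0,\tau]$. The variable in square brackets is then the convolution of $\delta+f$ with $\mathsf D_\tau X$, evaluated at $\tau$. Consequently

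$$
2\partial_\tau\Phi_\tau=\max_f\left\{\theta\|u\|_S^2-\|f+\xi\|^2\right\},\qquad u=\delta+f. \tag{16}
$$

We prove Eq. (11) by choosing a trial function in Eq. (16). We may assume $\Phi_\tau<\infty$. We may also assume $0<\theta\le2$, since $\Phi_\tau=0$ when $\lambda=\alpha$. Positivity of $\mathsf M_\tau$ means that, for some $m>0$ and all $\varphi\in L^2(0,\tau)$,

$$
\|\varphi+\mathsf Y^\dagger\varphi\|^2-\theta\|\varphi\|_S^2\ge m\|\varphi\|^2. \tag{17}
$$

The reflection $t\to\tau-t$ gives the same inequality with $\mathsf Y$ in place of $\mathsf Y^\dagger$. Since $\|\varphi\|_S\ge\|\mathsf Y\varphi\|$, we get $1+\mathsf Y+\mathsf Y^\dagger-\mu\mathsf Y^\dagger\mathsf Y\ge m$. We can therefore take $f$ to be the solution of the linear equation

$$
f+\xi=-\mathsf Y^\dagger h,\qquad h\equiv f-\mu\xi. \tag{18}
$$

This choice gives two relations for $\theta\|u\|_S^2$. For the first, Eq. (18) implies $h+\mathsf Y^\dagger h=-\theta\xi$, so Eq. (17) with $\varphi=h$ yields $\|h\|_S^2\le\theta\|\xi\|^2$. The convolution $y*u$ equals $\xi$ on $[0,\tau]$. Call $\eta$ its part at later times, and let $\nu=\lambda^2\int S_N|\hat u|^2d\omega/2\pi$. Then $\|u\|_S^2=\|\xi\|^2+\|\eta\|^2+\nu$, and

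$$
\theta\|u\|_S^2\ge\|h\|_S^2+\theta\left(\|\eta\|^2+\nu\right). \tag{19}
$$

The second relation comes from the identity

$$
|\hat u|^2+2\,\mathrm{Re}(\hat u^*\hat\xi)-\mu|\hat\xi|^2=1, \tag{20}
$$

a finite-time analogue of Kalman's return difference equality [15]. To check it, observe that the left side minus one is the transform of an even function supported in $[-\tau,\tau]$. At a lag $0<s<\tau$ this function equals

$$
(f+\xi)(s)+\int_s^\tau f(t-s)\,(f+\xi)(t)\,dt+\int_s^\tau\xi(t-s)\,h(t)\,dt.
$$

By Eq. (18), the first two terms add up to $-\int_s^\tau(y+y*f)(t-s)\,h(t)\,dt$, which cancels the third. Since $1+\hat h=\hat u-\mu\hat\xi$, Eq. (20) implies $\theta|\hat u|^2=|1+\hat h|^2+\mu$ at every frequency. Integrating against $\lambda^2S$, we obtain

$$
\theta\|u\|_S^2=\|\delta+h\|_S^2+\mu\lambda^2\sigma^2. \tag{21}
$$

We now add Eqs. (19) and (21) with weights $1-\theta/2$ and $\theta/2$, and complete the square:

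$$
\theta\|u\|_S^2\ge\frac{\theta^2\lambda^2\sigma^2}{4}+\Big\|h+\frac\theta2\delta\Big\|_S^2+\theta\Big(1-\frac\theta2\Big)\left(\|\eta\|^2+\nu\right).
$$

The function with transform $\hat y^*(\hat h+\theta/2)$ vanishes beyond $\tau$ and equals $\mathsf Y^\dagger h=-(f+\xi)$ on $(0,\tau)$. Call $\zeta$ its negative-time part. Because $\lambda^2S\ge|\hat y|^2$, the middle term above is at least $\|f+\xi\|^2+\|\zeta\|^2$. Equation (16) then gives

$$
2\partial_\tau\Phi_\tau\ge\frac{\sigma^2(\lambda-\alpha)^2}{4}+\|\zeta\|^2+\theta\Big(1-\frac\theta2\Big)\left(\|\eta\|^2+\nu\right). \tag{22}
$$

Integration from $\Phi_0=0$ proves Eq. (11).

We turn to long times. The coefficient of $\lambda^2$ in $\mathsf M$ is $-\mathsf H^2-\mathsf T[S_N]$, which is nonpositive and nonzero. The bottom $m(\lambda)$ of the spectrum of $\mathsf M$ is therefore concave, equals one at $\lambda=0$, and tends to $-\infty$ as $|\lambda|\to\infty$. It is positive on a bounded interval $(\lambda_-,\lambda_+)$. Outside the closure of this interval it is negative, so that $\Phi_\tau=\infty$ for large $\tau$.

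By Eq. (15), $m(\lambda)>0$ requires $w\ge m(\lambda)$. Whenever $w$ is bounded away from zero, $\mathsf T[w]=\mathsf T[\psi^*]\mathsf T[\psi]$ with invertible factors. Multiplying Eq. (15) on the two sides by their inverses shows that $m(\lambda)>0$ is equivalent to Eq. (9).

Inside the interval we expand Eq. (16) in $f$ and maximize:

$$
2\partial_\tau\Phi_\tau=c\sigma^2-\lambda^2\int_0^\tau r^2dt+\big(p_\tau,\widetilde{\mathsf M}_\tau^{-1}p_\tau\big).
$$

Here $p_\tau(t)=c\langle X(t)X(0)\rangle-(\mathsf D_\tau^\dagger y)(t)$ on $[0,\tau]$, and $\widetilde{\mathsf M}_\tau=\mathsf D_\tau^\dagger\mathsf D_\tau-c\,\mathsf T[S]_\tau$ is the time reflection of $\mathsf M_\tau$. These operators are bounded below by $m(\lambda)$ and converge strongly to $\mathsf T[w]$, so their inverses converge strongly too.

Write $\psi=1+\hat k$. In $L^2$, $-p_\tau$ tends to the positive-time part of the function with transform $w-1$, which is $\mathsf T[\psi^*]k$. Hence

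$$
2\partial_\tau\Phi_\tau\to c\sigma^2-\lambda^2\|r\|^2+\|k\|^2=2\Lambda(\lambda). \tag{23}
$$

The last equality follows from $w-1-\ln w=|\hat k|^2+2\,\mathrm{Re}(\psi-1-\hat\ell)$. Indeed, $\psi-1-\hat\ell$ is bounded by a multiple of $|\hat\ell|^2$ in the lower half plane, so it belongs to the Hardy class $H^1$ and integrates to zero.

The function $\Lambda$ is differentiable on $(\lambda_-,\lambda_+)$. The Gärtner–Ellis argument [16] thus gives the upper bound on probabilities in Eq. (10). It also gives the lower bound wherever $a\equiv\gamma_0(\epsilon-1)$ lies in the range of $\Lambda'$.

For the remaining values of $a$ we isolate an extreme eigenvalue, as in Ref. [10]. Being quadratic in Gaussian variables, $A_\tau-\langle A_\tau\rangle=\frac12\sum_j\beta_j(\chi_j^2-1)$, with independent standard normal $\chi_j$. Here $\Phi_\tau$ is finite exactly when all $\lambda\beta_j<1$, so the smallest $\beta_j$ tends to $1/\lambda_-$. Removing its term changes $\Phi_\tau$ by a bounded amount for each $\lambda$ in the open interval.

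Suppose $a\le\Lambda'(\lambda_-^+)$, and take $a'$ in the range of $\Lambda'$. The rest of $A_\tau$ lies near $a'\tau$ at the rate given by Eq. (10). Independently, the removed term supplies $(a-a')\tau$ at the rate $\lambda_-(a-a')$. Letting $a'$ decrease to $\Lambda'(\lambda_-^+)$ gives the linear branch of Eq. (10). The other end is treated in the same way, which completes the proof of the first result.

Equation (12) follows by Legendre transformation. For the power, $\Lambda\ge\sigma^2\lambda^2/8$. For the heat, $\Lambda\ge\sigma^2(\lambda-1)^2/8$ when $\lambda\le-1$. When $\lambda\ge-1$ we use Jensen's inequality $\Lambda\ge-\lambda\sigma^2/2$, whose right side is the tangent to that parabola at $\lambda=-1$. In the stated range of $\epsilon$, the difference between $\lambda a$ and these minorants is largest at $\lambda_0=\alpha+4a/\sigma^2$. Its value there is $\alpha a+2a^2/\sigma^2$, the right side of Eq. (12).

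To find the cases of equality we need a sum rule. If $\mathrm{Re}\,\hat r$ does not change sign, then

$$
\int\mathrm{Re}\,\hat r\;\frac{d\omega}{2\pi}=\frac{r(0^+)}2=\gamma_0. \tag{24}
$$

This follows by monotone convergence, on letting $s\to\infty$ in $s\int_0^\infty e^{-st}r\,dt=\pi^{-1}\int s^2(s^2+\omega^2)^{-1}\mathrm{Re}\,\hat r\,d\omega$.

Suppose that Eq. (12) is an equality at some $\epsilon\ne\bar\epsilon$. The maximizer $\lambda_0$ is then unique and nonzero, and has $1\le\theta<2$. A maximizing sequence in Eq. (10) must tend to $\lambda_0$, while the gap between $\Lambda$ and the parabola tends to zero. By Eqs. (22) and (23), we can choose times along this sequence such that $\|\zeta\|$, $\|\eta\|$ and $\nu$ tend to zero. Along a subsequence, $\hat\zeta$ and $\hat\eta$ tend to zero at almost every frequency.

By their definitions, $\hat\xi=\hat y\hat u-\hat\eta$ and $\hat y^*(\hat h+\theta/2)=\hat\zeta-\hat f-\hat\xi$. With $w_0=1+2\,\mathrm{Re}\,\hat y-\mu|\hat y|^2$, these relations and Eq. (20) become

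$$
\begin{aligned}
w_0\hat u&=1+(1-\theta/2)\,\hat y^*+\hat\zeta+(1-\mu\hat y^*)\,\hat\eta,\\
w_0&=|w_0\hat u|^2-2\,\mathrm{Re}\big[w_0\hat u^*(1-\mu\hat y^*)\,\hat\eta\big]-\mu w_0|\hat\eta|^2.
\end{aligned}
$$

In the limit $w_0=|1+(1-\theta/2)\hat y|^2$, which simplifies to $\mathrm{Re}\,\hat y=\theta|\hat y|^2/4$. Equivalently,

$$
\mathrm{Re}\,\hat r=b\,|\hat r|^2,\qquad\text{that is,}\qquad\mathrm{Re}\,Z=2Rb, \tag{25}
$$

with $b=-a/\sigma^2$. The limiting $w_0$ is at least one, and $|\hat u|^2\to1/w_0$. Since $\nu\to0$, Fatou's lemma forces $S_N=0$. Finally, Eq. (24) gives $\gamma_0=b\sigma^2=-a$, so that $\epsilon=0$. The conditions (14) are thus necessary.

Conversely, assume $N=0$ and Eq. (25) for some constant $b$. Equation (24) fixes $2b=T_0/T_{\rm eff}>\alpha$. For $\lambda<b^2/(2b-\alpha)$ we have

$$
w=|1+\kappa\hat r|^2,\qquad \kappa=-b+\sqrt{b^2-\lambda(2b-\alpha)}.
$$

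Since $|1-2b\hat r|=1$ on the real axis, the analytic continuation of $\hat r$ stays in the disk with diameter $[0,1/b]$. The real part of $1+\kappa\hat r$ is then bounded away from zero, so $\psi=1+\kappa\hat r$. Equation (23) gives $\Lambda=-\gamma_0(\lambda+\kappa)$.

The operator $\mathsf U=1-2b\mathsf V$ is an isometry, and $4b^2\mathsf H^2=1-\mathsf U\mathsf U^\dagger$ is the projector on the kernel of $\mathsf U^\dagger$. Thus $\|\mathsf H\|=1/(2b)$ and $\mathsf V^\dagger\mathsf H=\mathsf H/(2b)$, and Eq. (9) reduces to $|\lambda|<2b+\kappa$. It follows that $\lambda_-=\alpha-4b$, where $\kappa=2b-\alpha$. Equation (10) now gives $J_\alpha(0)=\gamma_0(2b-\alpha)=\gamma\bar\epsilon$, which is the required equality.

For the power, $\Lambda'$ diverges at $\lambda_+=b/2$, and Eq. (10) reproduces Eq. (7). In the other direction, Eq. (7) touches the parabola (12) at $\epsilon=0$, and so implies the conditions (14). Treating $\gamma$ in Eq. (7) as adjustable changes nothing, because $\Lambda''(0)=\sigma^2$ fixes $J_0''(1)=\gamma/2$ for every loop. This proves the third result.

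Equation (10) also determines the Fluctuation Relation (FR) for the injected power, through $\rho(\epsilon)=J_0(-\epsilon)-J_0(\epsilon)$. The left linear branch of $J_0$ ends at $\epsilon_*=1+\Lambda'(\lambda_-^+)/\gamma_0$. Whenever $\epsilon_*>0$,

$$
\rho(\epsilon)=2|\lambda_-|\gamma_0\,\epsilon\qquad\text{for }|\epsilon|\le\epsilon_*. \tag{26}
$$

Farago's law has $\epsilon_*=1/3$ and slope $4\gamma$. A linear window of this kind survives for every noiseless loop with $\mathrm{Re}\,Z\ge0$, however long its memory.

To see this, put $x=2|\lambda_-|\,\mathrm{Re}\,\hat r\ge0$, so that $w=1+x$ at $\lambda_-$. The integral (8) is smooth and strictly convex there, so $J_0''$ jumps at $\epsilon_*$. Let an overbar denote the average with the weight $\mathrm{Re}\,\hat r\,d\omega/(2\pi\gamma_0)$, which is normalized by Eq. (24). Equation (8) and Parseval's identity give

$$
\epsilon_*=\overline{(1+x)^{-1}},\qquad \gamma\bar x=2|\lambda_-|\gamma_0,\qquad \Lambda(\lambda_-)=|\lambda_-|\gamma_0\Big[1-\overline{x^{-1}\ln(1+x)}\Big].
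$$

The function $x^{-1}\ln(1+x)=\int_0^1dt/(1+tx)$ is convex. Equation (11) and Jensen's inequality therefore imply

$$
\frac{\bar x}8+\frac{\ln(1+\bar x)}{\bar x}\le1.
$$

The left side is convex, equals one at zero, and exceeds one at $\bar x=5.2$. Hence $\bar x<5.2$. For all these loops the FR is exactly linear up to $\epsilon_*\ge1/(1+\bar x)>0.16$, and its slope is less than $5.2\,\gamma$.

We finally return to AURIGA, neglecting amplifier noise as in Ref. [1]. From Eq. (2),

$$
\mathrm{Re}\,Z=R+R_d\,\frac{\omega}{\omega_r}\,\frac{\sin\omega t_d}{|1-Ge^{-i\omega t_d}|^2}, \tag{27}
$$

which is not constant. Farago's law is therefore not exact for Eq. (1), and both inequalities (13) are strict.

The deviation is small when $\mathcal Q=\omega_rL/(R+R_d)$ is large. Let $Z_0$ be the viscous impedance obtained by replacing the last term of Eq. (2) with $R_d(1-iG\omega/\omega_r)/(1+G^2)$, so that $Z_0(\omega_r)=Z(\omega_r)$. For $G\le1/2$, the difference $Z-Z_0$ has slope $O(R_d/\omega_r)$ on $[0,2\omega_r]$, and is $O(R_d\omega/\omega_r)$ beyond. Thus $|Z-Z_0|=O(R_d|\omega-\omega_r|/\omega_r)$ for $\omega\ge0$, while $|Z_0|\ge L|\omega-\omega_r|/2$ for large $\mathcal Q$. It follows that $Z/Z_0=1+O(1/\mathcal Q)$ uniformly. By the maximum principle this also holds in the lower half plane, so the loop is stable and meets our assumptions.

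Let $b$ refer to $Z_0$. For $|\lambda|\le8b$, passing from $Z_0$ to $Z$ changes $\mathsf M$ by $O(1/\mathcal Q)$ in norm. Since $m(\lambda)$ is concave and $m(0)=1$, its zero moves to $\lambda_-=-4b[1+O(1/\mathcal Q)]$. There $w\ge1-O(1/\mathcal Q)$, so $\Lambda'=(\lambda/\pi)\int(\mathrm{Re}\,\hat r)^2w^{-1}d\omega$ changes by a relative amount $O(1/\mathcal Q)$, as do $\gamma_0$ and $\gamma$. Therefore

$$
\epsilon_*=\frac13+O(1/\mathcal Q),\qquad \rho(\epsilon)=4\gamma\epsilon\,\big[1+O(1/\mathcal Q)\big]\quad\text{for }|\epsilon|\le\epsilon_*. \tag{28}
$$

With the value $\mathcal Q\simeq6.5\times10^3$ reported in Ref. [1], this supports the use of the viscous model for those data.

In conclusion, we have obtained the large deviations of injected power and absorbed heat for a resonator under any stable linear feedback. At a given effective temperature, no such loop makes a reversal of the energy flow rarer, on the exponential scale, than ideal viscous damping does. Any added noise, and any frequency dependence of the resistance, makes a reversal exponentially more likely. The proofs rely on linear dynamics and Gaussian noise, and do not cover nonlinear controllers.

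---

[1] M. Bonaldi *et al.*, Phys. Rev. Lett. **103**, 010601 (2009).

[2] J. Farago, J. Stat. Phys. **107**, 781 (2002).

[3] G. B. Carollo, M. Semeraro, G. Gonnella and M. Zamparo, J. Phys. A **56**, 435003 (2023).

[4] M. Zamparo and M. Semeraro, arXiv:2204.08059.

[5] T. Munakata and M. L. Rosinberg, J. Stat. Mech. P05010 (2012).

[6] M. L. Rosinberg, G. Tarjus and T. Munakata, Phys. Rev. E **95**, 022123 (2017).

[7] M. L. Rosinberg, G. Tarjus and T. Munakata, arXiv:2407.01933.

[8] J. du Buisson and H. Touchette, Phys. Rev. E **107**, 054111 (2023).

[9] P. Pietzonka, A. C. Barato and U. Seifert, Phys. Rev. E **93**, 052145 (2016); T. R. Gingrich, J. M. Horowitz, N. Perunov and J. L. England, Phys. Rev. Lett. **116**, 120601 (2016).

[10] W. Bryc and A. Dembo, J. Theor. Probab. **10**, 307 (1997); B. Bercu, F. Gamboa and A. Rouault, Stoch. Proc. Appl. **71**, 75 (1997); B. Bercu, J.-F. Bony and V. Bruneau, arXiv:0712.1302.

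[11] A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators* (Springer, 2006).

[12] R. S. Liptser and A. N. Shiryaev, *Statistics of Random Processes I* (Springer, 2001), Chap. 6.

[13] I. C. Gohberg and M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space* (AMS, 1970).

[14] M. Kleptsyna, A. Le Breton and B. Ycart, arXiv:1502.04218.

[15] R. E. Kalman, J. Basic Eng. **86**, 51 (1964).

[16] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications* (Springer, 1998), Sec. 2.3.
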